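\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Leb}{\operatorname{Leb}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title{Light rays and the Poisson boundary of the relativistic Brownian motion without symmetry}
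\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franchi and Le Jan conjectured that the bounded harmonic functions of the relativistic Brownian motion are described by classes of light rays. We study this conjecture on space-times whose geometry is bounded at the scale of a time function, with no symmetry assumption. We prove it on the event that the path follows a ray whose Jacobi equation satisfies a condition weaker than Lyapunov regularity. The classes are given by an integral test on Jacobi fields, and the harmonic measure class is that of the Liouville measure. The event has probability one under an open condition on the metric, on Kasner space-times, and on the Lorentzian cone over every closed Riemannian manifold. In the last case the Poisson boundary is the space of stable manifolds of rate at least one of the geodesic flow.
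\end{abstract}

\tableofcontents

\section{Introduction and setting}

\subsection{Relativistic diffusions and light rays}

The Lorentzian counterpart of Brownian motion is a random time-like path whose acceleration is a white noise in proper time. It was constructed by Dudley \cite{dudley} in Minkowski space-time and by Franchi and Le Jan \cite{flj} on any Lorentzian manifold. As in Riemannian geometry, one would like to recognize its Poisson boundary as a geometric object at infinity. On the basis of the Schwarzschild example, Franchi and Le Jan suggested that this object should be a space of classes of light rays.

\medskip
The Poisson boundary of Minkowski space-time was found by Bailleul \cite{bailleul}, see also \cite{br}, and a first curved example was treated by Angst \cite{angst1}. Angst and Tardif \cite{at} then determined it for the model space-times and for expanding Robertson--Walker space-times, using their d\'evissage method \cite{devissage} and the almost sure asymptotics of \cite{angst2}. Asymptotic random variables are also known for the Schwarzschild and G\"odel metrics \cite{flj,franchi}. All these works rest on a large isometry group. Their answers differ from case to case: the boundary may be the causal boundary or the whole space of light rays, and the change may depend on the integrability of the cube of the Hubble function. Two questions therefore remain. Which light rays should be identified? And does the conjecture survive when there is no symmetry, so that the null geodesic flow may be chaotic?

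\medskip
We answer both questions for space-times with scale-invariant bounds on the geometry, along the rays that we call regular. Let $u$ be an affine parameter on such a ray. In space dimension $d\geq4$, the diffusion remembers exactly those Wronskians that are taken against a Jacobi field $J$ with
\[
\int^\infty |J(u)|^2\,\frac{du}{u^3}<\infty ,
\]
together with one longitudinal coordinate. A modified test holds for $d=2,3$. We then show that almost every path follows a regular ray in several classes of space-times. One is an open class, containing all small perturbations of the flat power-law cosmologies. Another consists of the cones over arbitrary closed manifolds, with no assumption on the geodesic flow.

\medskip
The missing isometry group is replaced by an approximate one. A fast particle sees the Penrose limit \cite{penrose,bfw} of the nearby light ray. This is a plane wave, on which a Heisenberg group acts, and there we argue in the spirit of \cite{devissage}. The difficulty is that the plane wave depends on the ray and the ray depends on the whole future of the path. We overcome it by a disintegration over Bowen balls and a sharp form of the volume lemma of Bowen and Ruelle \cite{bowen}. Our main statement is reminiscent of Kaimanovich's ray criterion \cite{kaim}, but no stationarity is available and entropy is not used. The shadowing of pseudo-orbits with exponentially small errors is a classical idea, see \cite{bh}.

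\medskip
We make no claim about paths that follow no regular ray, nor about space-times outside the class defined below, such as de Sitter space-time. The next subsection fixes the setting, Section \ref{sec.statement} contains the results, and Section \ref{sec.proof} their proofs.

\subsection{Geometric and probabilistic settings}

\subsubsection{Space-times with scale-invariant geometry}

Let $(\M,g)$ be a smooth Lorentzian manifold of dimension $d+1\geq3$. Let $t>0$ be a smooth function with time-like gradient, increasing to the future, with level sets $\Sigma_t$. Put $\tau=\log t$. We work in the region $\{t>1\}$ and assume the following on $\{t\geq1\}$.
\begin{itemize}
\item[(H1)] There is $r_0>0$ such that every point is the centre of a chart onto $(-r_0,r_0)^{d+1}$ whose first coordinate is $\tau$ up to a constant. In these charts the coefficients of $\bar g=t^{-2}g$ and of its inverse are uniformly bounded, as are their derivatives of each order, and $\bar g^{-1}(d\tau,d\tau)\leq-r_0$.
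\item[(H2)] There is $\kappa>0$ such that $\nabla^2\tau(\ell,\ell)\leq-\kappa\,d\tau(\ell)^2$ for every null vector $\ell$.
\end{itemize}
Condition (H1) is a smooth, non-collapsed form of the type III curvature bound used in the study of expanding solutions of Einstein's equations \cite{anderson,lott}. Condition (H2) says that $t^\kappa$ is concave along null geodesics, which are therefore future complete. No field equation or causal boundary is involved, and the metric need not converge to anything.

\subsubsection{Light rays and Jacobi fields}

A \emph{ray} is an unparametrized future inextendible null geodesic. For each $t$, the space of rays identifies with the unit tangent bundle $\cN_t$ of $\Sigma_t$. It has dimension $2d-1$ and carries the Liouville measure class. We endow $\cN_t$, whose points are pairs $(q,\theta)$, with the Riemannian metric
\begin{equation}\label{eq.dist}
|dq|^2+t^2\langle\theta,dq\rangle^2+t^2|\nabla\theta|^2 .
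\end{equation}
This is how an observer with Lorentz factor of order $t$ in the direction $\theta$ measures lengths and angles. Any causal curve defines a point of $\cN_t$, namely its position and the direction of its spatial velocity.

The \emph{exponent} of a function $f$ of $t$ is $\limsup\log|f|/\log t$. For a sequence $(f_j)$ it is $\limsup j^{-1}\log|f_j|$. We fix once and for all a number $a\in(0,a_0)$, where $a_0=a_0(d,\kappa)>0$ is defined after Lemma \ref{lem.kernel}. Any such $a$ is allowed.

Along a ray $\gamma$ with affine parameter $u$, the Jacobi equation on the screen bundle $\gamma'^\perp/\gamma'$ reads $J''+KJ=0$, where $K=R(\cdot,\gamma')\gamma'$. Its solutions form a space $\cJ_\gamma$ of dimension $2d-2$.

\begin{defi}
The ray $\gamma$ is \emph{regular} if, for every continuous screen field $f$ of exponent less than $a$, the equation $u^2(J''+KJ)=f$ has a solution of exponent less than $a$. The set of regular rays is denoted by $\cR$.
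\end{defi}

Suppose that the Jacobi equation, written as a system for $(J,dJ/d\tau)$, is Lyapunov regular: it has a basis of solutions whose exponents are opposite to those of the dual basis. Then $\gamma$ is regular for every $a$. Indeed, in the variation of constants formula one integrates forward the components of exponent less than $a$, and the others backward from infinity.

For $0<r\leq1$ put
\[
\psi(r)=r^2\ \ (d\geq4),\qquad \psi(r)=r^2(1+\log(1/r))\ \ (d=3),\qquad \psi(r)=r\ \ (d=2),
\]
with $\psi(0)=0$ and $\psi=1$ on $[1,\infty)$. Define the vector space
\begin{equation}\label{eq.H}
\cH_\gamma=\Big\{J\in\cJ_\gamma:\ \int^\infty\psi\Big(\frac{|J(u)|}{u}\Big)\frac{du}{u}<\infty\Big\}.
\end{equation}

\begin{defi}
A causal curve is \emph{asymptotic} to $\gamma$ if its distance to $\gamma$ in $\cN_t$, at the times $t=e^j$, has exponent less than $a$. Let then $x$ and $\pi=dx/du$ be the transverse position and slope of its point of $\cN_t$ relative to $\gamma$ (see Section \ref{sec.charts}). The curve \emph{converges} to $\gamma$ if moreover, along these times,
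\[
\langle J,\pi\rangle-\langle J',x\rangle\longrightarrow0\qquad\text{for all }J\in\cH_\gamma .
\]
\end{defi}

\subsubsection{Relativistic Brownian motion}

The relativistic Brownian motion $(\xi_s,\dot\xi_s)$ is the diffusion on the future unit tangent bundle with generator $\mathcal L=\mathcal L_0+\frac{\sigma^2}{2}\Delta_{\mathcal V}$. Here $\mathcal L_0$ generates the geodesic flow, $\Delta_{\mathcal V}$ is the Laplacian of the hyperbolic fibres and $\sigma>0$. Its law from the state $e$ is $\Prob_e$. Its lifetime is infinite in our setting (Lemma \ref{lem.energy}). The bounded solutions of $\mathcal Lh=0$ are the functions $h(e)=\E_e[Y]$, with $Y$ bounded and shift invariant, and then $h(\xi_s,\dot\xi_s)\to Y$ almost surely. Determining the Poisson boundary means determining the invariant sigma field up to events that are null for every $\Prob_e$.

\section{Statement of the results}\label{sec.statement}

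\subsection{The boundary carried by regular rays}

Let $E$ be the invariant event that the sample path is asymptotic to a regular ray.

\begin{theo}\label{theo.main}
Assume (H1) and (H2).
\begin{enumerate}
\item Convergence of one ray to another is an equivalence relation on $\cR$. The class of $\gamma$ is a countable union of topological discs of dimension $2d-2-\dim\cH_\gamma\leq d-1$, and is a single ray if this number is zero.
\item Almost surely on $E$, the rays to which the path converges form exactly one class $\xi_\infty$.
\item Every invariant event contained in $E$ coincides almost surely with $E\cap\{\xi_\infty\subset A\}$ for some Borel union of classes $A\subset\cR$.
\item This event is null for every $\Prob_e$ if and only if $A$ has Liouville measure zero.
\end{enumerate}
\end{theo}

In particular, $E$ has positive probability from some state if and only if $\cR$ has positive measure. When $E$ is almost sure, the formula
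\begin{equation}\label{eq.poisson}
h(e)=\E_e[f(\xi_\infty)]
\end{equation}
is an isometry between the bounded Borel functions $f$ on $\cR$ that are constant on classes, modulo Liouville null sets, and all the bounded harmonic functions. This is the conjecture of Franchi and Le Jan, with explicit classes which do not depend on $\sigma$.

\begin{rema}
In Minkowski space-time, $\cH_\gamma$ consists of the parallel fields and the classes are the null hyperplanes, in agreement with \cite{bailleul}. In a flat Robertson--Walker space-time with expansion $\alpha$ and Hubble function $H$, translations give Jacobi fields with $|J|=\alpha$. For the usual expansions $u=\int\alpha\,dt\asymp\alpha/H$, so that $\int|J|^2u^{-3}du$ becomes $\int H^3dt$. Thus \eqref{eq.H} formally accounts for the threshold found in \cite{angst2,at}, and for the special role of $d=3$ there.
\end{rema}

\subsection{Space-times with a gap}

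For a Jacobi field put $n_J(\tau)=e^{-a\tau}(|J|^2+|dJ/d\tau|^2)^{1/2}$. Given $L>0$ and $\vartheta<1$, we say that a ray has a \emph{gap at time $\tau_0$} if
\begin{equation}\label{eq.gap}
n_J(\tau_0)\leq\vartheta\max_{|\tau-\tau_0|\leq L}n_J(\tau)\qquad\text{for all }J\in\cJ_\gamma .
\end{equation}
This condition involves only a bounded portion of the ray. Up to increasing $\vartheta$, it persists under $C^2$-small perturbations of $\bar g$.

\begin{theo}\label{theo.gap}
Assume (H1) and (H2), and suppose that for some $L,\vartheta,\tau_1$ all rays have a gap at all times $\tau_0\geq\tau_1$. Then every ray is regular and $E$ is almost sure. Hence \eqref{eq.poisson} gives all the bounded harmonic functions.
\end{theo}

\begin{coro}\label{cor.rw}
Let $c>0$ and $g_c=-dt^2+t^{2c}|dq|^2$ on $(0,\infty)\times\R^d$. Let $g$ satisfy (H1), with $t^{-2}(g-g_c)$ small enough in $C^2$ in the uniform charts of $t^{-2}g_c$. Then the Poisson boundary of $g$ is the whole space of rays with its Liouville measure class.
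\end{coro}

The perturbation need not decay. The next example shows that the boundary can have an intermediate size, even in vacuum.

\begin{coro}\label{cor.kasner}
Let $g=-dt^2+\sum_it^{2c_i}dq_i^2$ on $(0,\infty)\times\R^d$ with all $c_i>-1$. Choose $a$ different from the numbers $c_k$ and $1+c_i-c_k$. Then $E$ is almost sure. For a vacuum Kasner metric with $d=3$ and distinct exponents, almost all classes are one-dimensional subsets of the five-dimensional space of rays.
\end{coro}

\subsection{Lorentzian cones}

No gap is needed for cones. Let $(\Sigma,h)$ be any closed connected Riemannian manifold of dimension $d\geq2$, with geodesic flow $\phi_\tau$ on its unit tangent bundle $T^1\Sigma$. Put
\[
\mathcal W(v)=\Big\{v'\in T^1\Sigma:\ \limsup_{\tau\to\infty}\frac1\tau\log\operatorname{dist}(\phi_\tau v,\phi_\tau v')\leq-1\Big\}.
\]
The rays of $g=-dt^2+t^2h$ are the curves $\tau\mapsto(e^\tau,\phi_\tau v)$. When $\mathrm{Ric}_h=-(d-1)h$, this metric is a vacuum solution, of the kind studied in \cite{am}.

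\begin{theo}\label{theo.cone}
On the cone over $(\Sigma,h)$ the event $E$ is almost sure, and the class of almost every $v$ is $\mathcal W(v)$. Thus \eqref{eq.poisson} identifies the bounded harmonic functions with the bounded measurable functions on $T^1\Sigma$ that are constant on the sets $\mathcal W(v)$.
\end{theo}

\begin{coro}\label{cor.cone}
If almost everywhere all Lyapunov exponents of $\phi$ are less than $1$, the Poisson boundary is $T^1\Sigma$. If almost everywhere none lies in $(0,1)$, it is the Pinsker factor of $\phi_1$. In particular it is trivial when $h$ has sectional curvature at most $-1$.
\end{coro}

\begin{rema}
Over a closed hyperbolic manifold, the boundary of $-dt^2+c^2t^2h$ is therefore a point for $c\leq1$ and all of $T^1\Sigma$ for $c>1$. Over $\mathbb H^d$ with $c>1$, Theorem \ref{theo.gap} also gives the whole space of rays. The result of \cite{at} for hyperbolic fibres and infinite horizon should thus be read with the restriction $\lim tH(t)<1$ made in its proof.
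\end{rema}

\section{Proof of the results}\label{sec.proof}

Section \ref{sec.penrose} compares one step of the diffusion with a plane wave model. Sections \ref{sec.linear} and \ref{sec.model} analyse this model along a fixed regular ray. Section \ref{sec.transfer} transfers the result to $\M$, and Section \ref{sec.end} proves the statements above.

Constants $c,C$ may change from line to line. In bounds of the form $R^C$ the exponent depends only on $d$. We observe all curves at the times $\tau=j\in\mathbb N$, write $\cN_j$ for $\cN_{e^j}$, and let $F_j:\cN_j\to\cN_{j+1}$ be the null geodesic flow.

\subsection{Comparison with the Penrose limit}\label{sec.penrose}

\subsubsection{Heisenberg charts}\label{sec.charts}

Let $\gamma$ be a ray and $\dot u=du/d\tau$. By (H1) and (H2), $\kappa\leq d\log\dot u/d\tau\leq C$, so that $u\asymp\dot u$ for large $\tau$. Fix a large $j$, put $T=e^j$, normalize $u$ by $\dot u(j)=1$ and let $\tau\in[j-1,j+2]$.

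Take a parallel orthonormal frame $(e_A)$ of the screen, represented by vectors tangent to $\Sigma_t$. Let $\mathbf n$ be tangent to $\Sigma_t$ and orthogonal to the $e_A$, with $g(\mathbf n,\gamma')=-1$. We use the coordinates
\[
(u,x,v)\mapsto\exp^{\Sigma_t}_{\gamma(u)}(x^Ae_A+v\,\mathbf n).
\]
In the variables $(u,x/T,v/T^2)$, the metric $T^{-2}g$ has bounded derivatives on a domain of fixed size. Along $\gamma$ we have $g_{uu}=g_{uA}=0$, $g_{uv}=-1$ and $g_{AB}=\delta_{AB}$. Moreover $\partial_Ag_{uu}=2g(\nabla_ue_A,\gamma')$ and $\partial_vg_{uu}=2g(\nabla_u\mathbf n,\gamma')$ vanish, and $\partial_Bg_{uA}=g(\gamma',\nabla_B\partial_A)$ is symmetric. We remove this last term by subtracting $\frac12\partial_Bg_{uA}x^Ax^B$ from $v$. Taylor's formula then gives, in every $C^k$ norm on $\{|x|,|v|\leq R\}$,
\begin{equation}\label{eq.wave}
g=g_0+O(R^C/T),\qquad g_0=-2\,du\,dv+|dx|^2-\langle K(u)x,x\rangle\,du^2 .
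\end{equation}
Here and below $2\leq R\leq T^c$ with $c$ small. The quadratic term is identified with $K$ by linearizing the geodesic equation along $\gamma$. It is bounded with all its derivatives.

To a null direction with slope $\pi=dx/du$ we give the coordinates
\[
w=(y,z),\qquad y=(x,\dot u\,\pi)\in\R^{2d-2},\qquad z=\dot u\,\big(v-\tfrac12\langle x,\pi\rangle\big).
\]
They do not depend on the normalization of $u$. They define a chart of $\cN_t$ which depends only on its centre and on a screen frame there. We regard $w$ as an element of the Heisenberg group, with
\[
(y,z)(y',z')=\big(y+y',\,z+z'-\tfrac12\omega(y,y')\big),\qquad\|w\|=\max(|y|,|z|^{1/2}),
\]
where $\omega$ is the standard symplectic form. This norm is symmetric and subadditive. Its ball of radius $r$ is convex, with volume proportional to $r^{2d}$.

Let $A_j$ be the transfer matrix of $(J,dJ/d\tau)$ from $j$ to $j+1$, and let $\lambda_j=\dot u(j+1)/\dot u(j)\geq e^\kappa$. Conservation of the Wronskian shows that $\bA_j(y,z)=(A_jy,\lambda_jz)$ is a group automorphism. It is uniformly bounded, as is its inverse. Finally, let $\beta=-g(\ell,\cdot)$ be the contact form of $\cN_t$, where $\ell$ is the null vector with $d\tau(\ell)=1$. Let $\vol$ be the volume $|\beta\wedge d\beta^{d-1}|/(d-1)!$.

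\begin{lemm}\label{lem.charts}
On $\{\|w\|\leq R\}$ the following holds uniformly in $\gamma$.
\begin{enumerate}
\item Up to errors $O(R^C/T)$ in $C^1$, we have $F_j=\bA_j$ and $\beta=dz+\frac12\omega(y,dy)$. In particular $\vol$ is Lebesgue measure up to a factor $1+O(R^C/T)$.
\item For a suitable frame, the chart centred at $w_0$ is $w\mapsto w_0^{-1}w+O(R^C/T)$. The map $\bA_j$ of the ray $w_0$ differs from that of $\gamma$ by $O(R^C/T)$.
\item The distance \eqref{eq.dist} from the centre satisfies $1+\operatorname{dist}\asymp1+\|w\|$.
\end{enumerate}
\end{lemm}

\begin{proof}
Along a null geodesic of $g_0$ we have $x''=-Kx$, and $v-\frac12\langle x,x'\rangle$ is constant. Also $\beta=\dot u(dv-\langle\pi,dx\rangle)$ for $g_0$. So the first point is exact for $g_0$ and follows from \eqref{eq.wave} for $g$.

The coordinate $y/T$ depends smoothly, with uniform bounds, on the centre, the frame and the current point, and it vanishes at the centre. Hence the new horizontal coordinate is $y-y_0$, up to the stated error in $C^1$. Integrating the two expressions of $\beta$ from $w_0$ gives the new vertical coordinate $z-z_0+\frac12\omega(y_0,y)$. The assertion on $\bA_j$ is smooth dependence on the ray. For the last point, \eqref{eq.dist} is uniformly equivalent to $|dy|^2+\beta^2$, hence to a left invariant metric.
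\end{proof}

We write $D_j(Z,Z')$ for the norm of $Z'$ in the chart centred at $Z$, and set it to $\infty$ outside the chart. It does not depend on the frame. By Lemma \ref{lem.charts} it may replace the distance in the definition of asymptotic curves, and it is symmetric and subadditive up to exponentially small errors.

\subsubsection{The model diffusion}

We describe a unit vector $\dot\xi$ by its direction $Z\in\cN_t$ and by $\rho=d\tau(\dot\xi)$. The state of the diffusion at $\tau=j$ is $X_j=(Z_j,\rho_j)$, and $\rho t$ is comparable to its Lorentz factor.

For $g_0$, put $p=du/ds=\dot u\rho$. The metric of the unit hyperboloid is $dp^2/p^2+p^2|d\pi|^2$. In the time $u$, the relativistic diffusion of $g_0$ therefore solves
\begin{equation}\label{eq.model}
\begin{aligned}
dp&=\tfrac{d\sigma^2}{2}\,du+\sigma\sqrt p\,dW^0, & d\pi&=-Kx\,du+\sigma p^{-3/2}dW,\\
dx&=\pi\,du, & dv&=\tfrac12\big(|\pi|^2-\langle Kx,x\rangle+p^{-2}\big)du,
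\end{aligned}
\end{equation}
with independent Brownian motions $W^0$ and $W$ of dimensions $1$ and $d-1$. We call this process, defined along the whole of $\gamma$, the \emph{model}. Note that $4p/\sigma^2$ is the squared norm of a Brownian motion in $\R^{2d}$.

For a Jacobi field $J$, the map $(x,v)\mapsto(x+J,\,v+\langle J',x+J/2\rangle+\mathrm{const})$ is an isometry of $g_0$. It acts on $w$ by left translation. Consequently
\begin{equation}\label{eq.increments}
w_{j+1}=\bA_j(w_j)\,\eta_j ,
\end{equation}
where the \emph{increment} $\eta_j$ depends only on $p$ and on the increments of $W$ during the step.

Let $\mathcal B(R)=\{\|w\|\leq R,\ 1/R\leq\rho\leq R\}$. From $\mathcal B(R_1)$, the model leaves $\mathcal B(R_2)$ during one step with probability at most
\begin{equation}\label{eq.exit}
CR_1^CR_2^{-c},\qquad c=c(d)>0 .
\end{equation}
Indeed, $p$ leaves $[r,1/r]$ with probability at most $CR_1r$, and before that all coordinates have moments polynomial in $R_1/r$.

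\begin{lemm}\label{lem.energy}
Let $U(\rho)=\rho+\rho^{-1/2}$. For the diffusion and for the model, $\E[U(\rho_j)\,|\,X_m]\leq C+U(\rho_m)$ when $j\geq m$. The diffusion reaches every level of $t$ and has infinite lifetime.
\end{lemm}

\begin{proof}
We have $\mathcal L\rho=\nabla^2\tau(\dot\xi,\dot\xi)+\frac{d\sigma^2}2\rho$, and the bracket of $\rho$ has density at most $\sigma^2\rho^2$. Moreover $\rho\geq c/t$, and $\dot\xi/\rho=\ell+O((\rho t)^{-2})$ in the charts of (H1). Thus $-C\rho^2\leq\nabla^2\tau(\dot\xi,\dot\xi)\leq-\kappa\rho^2+Ct^{-2}$. The generator in the time $\tau$ is $\rho^{-1}\mathcal L$, and since $d\geq2$,
\[
\rho^{-1}\mathcal L\rho\leq C-\kappa\rho,\qquad\rho^{-1}\mathcal L\rho^{-1/2}\leq C\rho^{-1/2}-\tfrac{\sigma^2}8\rho^{-3/2}.
\]
Hence $\rho^{-1}\mathcal LU\leq C-cU$, and the same computation applies to the model. This gives the bound, and non-explosion in the time $\tau$. Finally, $\int^\tau\rho$ has expectation $O(\tau)$, so the proper time $\int^\tau\rho^{-1}$ is unbounded by the Cauchy--Schwarz inequality.
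\end{proof}

By H\"ormander's theorem, the diffusion and the model have transition densities from $j$ to $j+1$. We denote them by $k_j$, with respect to $\vol\otimes d\rho$, and by $q_j$, with respect to $dw\,d\rho$.

\begin{lemm}\label{lem.kernel}
There are $\varepsilon,\delta>0$, depending only on $d$, such that for large $j$ and every ray, $|k_j-q_j|\leq e^{-\delta j}$ when both arguments lie in $\mathcal B(e^{\varepsilon j})$.
\end{lemm}

\begin{proof}
By \eqref{eq.wave} and the expansion of $\dot\xi/\rho$ above, the coefficients of the two generators in the coordinates $(w,\rho)$ differ by $O(R^C/T)$ in $C^k(\mathcal B(R))$.

We first show that local solutions $f$ of the forward or backward equation of either process satisfy
\begin{equation}\label{eq.interior}
\|f\|_{C^2}\leq C(R/h)^C\|f\|_{L^1}
\end{equation}
on $\mathcal B(R)$, at distance $h$ from the boundary of their domain. Use the position $\mathsf q=(x,v)$ and the velocity $V=d\mathsf q/du$ as coordinates. This change and its inverse have derivatives bounded by powers of $R$. The operators become $\pm(\partial_u+V\cdot\partial_{\mathsf q})$ plus an elliptic operator in $V$, with ellipticity and coefficient bounds polynomial in $R$. Around a given point, make a Galilean change of variables, normalize the elliptic part, and dilate $(u,\mathsf q,V)$ by $(r^2,r^3,r)$ with $r=(h/R)^{C}$. On the unit cylinder we obtain operators of the same form with uniform bounds. H\"ormander's interior estimate \cite{hormander} is uniform for these, and scaling back gives \eqref{eq.interior}.

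Let $f$ be a Lipschitz function with $|f|\leq1$, supported in $\mathcal B(2R_1)$, and start both processes from the same point of $\mathcal B(R_1)$. Let $\tilde f(\tau,\cdot)$ be the expectation of $f(X_{j+1})$ for the true diffusion started at time $\tau$. Apply It\^o's formula to $\tilde f$ along the \emph{model}, stopped at time $j+1-h$ or on leaving $\mathcal B(R_2)$. By \eqref{eq.interior}, the drift is $O((R_2/h)^C/T)$. The probability of leaving is bounded by \eqref{eq.exit}. During the remaining time $h$, the mean change of $f$ along either process is $O((1+\operatorname{Lip}f)R_2^Ch^{1/2})$.

Take $h$ a large negative power of $R_2$, and $R_2$ a small power of $T$. Then the two expectations of $f$ differ by $O((1+\operatorname{Lip}f)R_1^CT^{-c})$. By \eqref{eq.interior} again, both densities are bounded by $CR_1^C$ in $C^1(\mathcal B(2R_1))$. Testing against a bump of radius $r$ gives
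\[
|k_j-q_j|\leq CR_1^C(r+r^{-C}T^{-c})\quad\text{on }\mathcal B(R_1).
\]
It remains to choose $r^{-1}$, and then $R_1$, as small powers of $T$.
\end{proof}

Decreasing $\varepsilon$ and $\delta$, we may assume that all errors in Lemma \ref{lem.charts} are $O(e^{-\delta j})$ for $R=e^{\varepsilon j}$. We set
\[
a_0=\min(\varepsilon,\delta/4,\kappa/2).
\]

\subsubsection{Typical steps}

Fix large constants $C_1$ and then $C_2$. The $j$-th step of a sequence $(X_j)$ is \emph{typical} if $U(\rho_i)\leq i^2$ for $i=j,j+1$ and
\[
D_{j+1}(F_jZ_j,Z_{j+1})\leq j^{C_1},\qquad k_j(X_j,X_{j+1})\geq j^{-C_2}.
\]
This notion does not refer to any ray. A step of the model is \emph{good} if the same bounds on $U$ hold, $\|\eta_j\|\leq j^{C_1}/2$, and $q_j\geq2j^{-C_2}$. It depends only on $(\rho_j,\eta_j,\rho_{j+1})$.

Take a sequence with $\|w_j\|=O(e^{aj})$ in the charts of a ray, and define its increments by \eqref{eq.increments}. By Lemmas \ref{lem.charts} and \ref{lem.kernel}, for large $j$ a good step is typical, and a typical step satisfies
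\begin{equation}\label{eq.ratio}
\|\eta_j\|\leq2j^{C_1},\qquad k_j/q_j=1+O(e^{-\delta j/2}).
\end{equation}

By Lemma \ref{lem.energy} and \eqref{eq.exit}, a step of the model fails to be good with probability $O(j^{-2})$. Here the condition on $q_j$ costs at most $2j^{-C_2}$ times a volume polynomial in $j$. Applying Lemma \ref{lem.kernel} along the ray $Z_j$, we see that a step of the diffusion fails to be typical with probability $O(j^{-2})$. Thus \emph{almost surely all but finitely many steps of the diffusion are typical}.

\subsection{Jacobi fields along a regular ray}\label{sec.linear}

In the time $\tau$ the Jacobi equation has bounded coefficients, and it is uniformly controllable on unit intervals by a forcing term. So $\gamma$ is regular if and only if
\[
y_{j+1}=A_jy_j+f_j\qquad(j\geq0)
\]
has a solution of exponent less than $a$ whenever $f$ has exponent less than $a$.

Identify $\cJ=\cJ_\gamma$ with the solutions for $f=0$. Let $S\subset\cJ$ be the subspace of those of exponent less than $a$, and let $\Pi$ be a projection onto $S$. For a vector $y_j$ at time $j$, let $\hat y_j\in\cJ$ be the solution through it.

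The Wronskian identifies $\cJ$ with $\cJ^*$. If $\varphi$ corresponds to $J$, the form $\varphi_j:y_j\mapsto\varphi(\hat y_j)$ has norm comparable to $(|J|+|dJ/d\tau|)/u$ at time $j$. Also, $|J|/u$ is comparable to $|\varphi_j|$ on a subinterval of $[j,j+1]$ of definite length. Hence
\[
\cH_\gamma=\Big\{\varphi:\ \sum_j\psi(|\varphi_j|)<\infty\Big\}.
\]
Let $S_0\subset\cJ$ be the annihilator of $\cH_\gamma$. The \emph{position} of a sequence is
\[
\pos_\gamma=\lim_j\hat y_j\ \text{ in }\cJ/S_0 ,
\]
when this limit exists. A curve asymptotic to $\gamma$ converges to $\gamma$ exactly when its position is $0$. An asymptotic ray always has a position, because its forcing term is $O(e^{-\delta j})$ and the $\varphi_j$ are bounded for $\varphi\in\cH_\gamma$.

\begin{lemm}\label{lem.linear}
Let $\gamma$ be regular.
\begin{enumerate}
\item For each $c<a$ there are $c'<a$ and a bounded linear solution operator $G$ from the sequences $O(e^{cj})$ to the sequences $O(e^{c'j})$. For a vector $f$ at time $j$,
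\begin{equation}\label{eq.green}
|(\Pi\hat f)_k|\,1_{k\geq j}+|((1-\Pi)\hat f)_k|\,1_{k<j}\leq Ce^{c'k-cj}|f| .
\end{equation}
\item We have $S_0\subset S$ and $\dim S\leq d-1$. If $y$ has exponent less than $a$, then $(1-\Pi)\hat y_j\to0$. In particular, positions of asymptotic sequences lie in $S/S_0$.
\item Every ray $\gamma'$ asymptotic to $\gamma$ is regular. For sequences asymptotic to $\gamma$, the positions $\pos_\gamma$ and $\pos_{\gamma'}$ exist simultaneously and are related by an affine bijection.
\end{enumerate}
\end{lemm}

\begin{proof}
In the Banach space of sequences $O(e^{cj})$, the forcing terms that have a solution bounded by $Ne^{(a-1/N)j}$ form a closed symmetric convex set. These sets cover the space, so one of them contains a ball by Baire's theorem. The condition $\Pi\hat y_0=0$ singles out a solution and defines $G$. Applied to a single impulse, $G$ gives \eqref{eq.green}.

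With $k=0$, \eqref{eq.green} shows that $|(1-\Pi)\hat f|\leq Ce^{-cj}|f|$ for every $c<a$. So $(1-\Pi)\hat y_j\to0$, and the forms vanishing on $S$ belong to $\cH_\gamma$, which means $S_0\subset S$. The Wronskian of two elements of $S$ is constant and $O(e^{(2a-\kappa)j})$. Hence $S$ is isotropic and $\dim S\leq d-1$.

Let $\gamma'$ be asymptotic to $\gamma$. The discrepancies between the parallel frames at successive steps are exponentially small, hence summable. After a fixed rotation of the frame along $\gamma'$, Lemma \ref{lem.charts} gives, with a slightly smaller $\delta$ if necessary,
\[
A'_j=A_j+O(e^{-\delta j}),\qquad y'_j=y_j-y_j(\gamma')+O(e^{-\delta j}).
\]
On the sequences $O(e^{cj})$ indexed by $j\geq m$, with $0<c<a$, the operator $(A'-A)G$ has norm less than $1/2$ for large $m$. A Neumann series shows that $\gamma'$ is regular.

Let $\varphi'\in\cH_{\gamma'}$ and $e_k=\varphi'_{k+1}A_k-\varphi'_k=O(e^{-\delta k})$. Define $\varphi(J)=\lim_k\varphi'_k((\Pi J)_k)$ for $J\in\cJ$. For $f$ at time $j$, telescoping gives
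\[
\varphi_j(f)-\varphi'_j(f)=\sum_{k\geq j}e_k\big((\Pi\hat f)_k\big)-\sum_{k<j}e_k\big(((1-\Pi)\hat f)_k\big)-\varphi'_0\big(((1-\Pi)\hat f)_0\big).
\]
By \eqref{eq.green}, $|\varphi_j-\varphi'_j|=O(e^{-cj})$ for every $c<a$. Thus $\varphi\in\cH_\gamma$ and
\[
\varphi'(\pos_{\gamma'}X)=\varphi(\pos_\gamma X-\pos_\gamma\gamma')
\]
whenever the right side exists. Exchanging $\gamma$ and $\gamma'$ gives the inverse map.
\end{proof}

It follows that an asymptotic sequence $X$ converges to $\gamma'$ if and only if $\pos_\gamma X=\pos_\gamma\gamma'$. In particular, convergence is an equivalence relation on $\cR$.

\subsection{The boundary of the model}\label{sec.model}

Fix a regular ray $\gamma$, a large $m$, and a probability $\nu$ on $(0,\infty)$ with $\int U\,d\nu\leq C$. Except in the proof of Theorem \ref{theo.cone}, $\nu$ is fixed and equivalent to Lebesgue measure. Let $Q$ be the law of $(\rho_j,\eta_j)_{j\geq m}$ in the model when $\rho_m$ has law $\nu$.

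Almost surely the increments $\eta_j=(\eta_j^y,\eta_j^z)$ grow polynomially. Then \eqref{eq.increments} has a solution $w^*$ of exponent less than $a$. Its horizontal part is given by regularity, and its vertical part is necessarily
\begin{equation}\label{eq.vertical}
z_k=-\sum_{j\geq k}\frac{\eta_j^z-\frac12\omega(A_jy_j,\eta_j^y)}{\lambda_k\cdots\lambda_j}.
\end{equation}
The other such solutions are the products $s\,w^*$ with $s\in S$, where $s$ is given zero vertical part. Let $\bQ^\gamma_m$ be the image of $\Leb_S\otimes Q$ under $(s,\rho,\eta)\mapsto(s\,w^*,\rho)$. If $S=0$, then $\Leb_S$ is the unit mass.

Through the charts, these sequences define states of the diffusion for large $j$. A \emph{tail set} is a Borel set of sequences of states which is unaffected by changing finitely many terms. Forgetting the first terms sends $\bQ^\gamma_m$ to a measure with the same null sets as $\bQ^\gamma_{m'}$, $m'>m$. So we may speak of $\bQ^\gamma$-null tail sets.

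\begin{lemm}\label{lem.test}
Almost surely, $\{J\in\cJ:\int^\infty|J|^2p^{-3}du<\infty\}=\cH_\gamma$.
\end{lemm}

\begin{proof}
The tail sigma field of $p$ is trivial, like that of Brownian motion in $\R^{2d}$. The subspace on the left is therefore deterministic, and it suffices to test one $J$ at a time. Let $\varphi$ be the associated form, $f_j=\min(|\varphi_j|,1)$, and $I_j$ the integral over the $j$-th step. Normalize $u$ on that step by $\dot u(j)=1$.

During the step, the density of $p$ at $r$ is at most $Cr^{d-1}$. The probability that $p$ goes below $r$ is also at most $Cr^{d-1}$, since this means hitting a ball of radius of order $\sqrt r$ in $\R^{2d}$. Hence
\[
\E\min(I_j,1)\leq Cf_j^{d-1}+Cf_j^2\Big(1+\int_{f_j}^1r^{d-4}dr\Big)\leq C\psi(f_j).
\]
So $J\in\cH_\gamma$ implies $\sum I_j<\infty$.

Conversely, condition on the past at time $j$, with $\rho_j\in[1,2]$, and let $r\leq1$. With probability at least $cr^{d-1}$, the process $p$ reaches $r$ within a subinterval on which $|J|\geq cf_j$, and then stays below $2r$ for a time $cr$. In that case $I_j\geq cf_j^2r^{-2}$. Integrating this tail bound, the conditional expectation of $\min(I_j,1)$ is at least $c\psi(f_j)$.

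Suppose $\sum I_j<\infty$ almost surely. L\'evy's conditional Borel--Cantelli lemma gives $\sum\psi(f_j)1_{\rho_j\in[1,2]}<\infty$ almost surely. Each event $\{\rho_j\in[1,2]\}$, $j$ large, has probability at least some $c>0$. Take the expectation on an event of probability greater than $1-c/2$ on which the sum is bounded. We get $\sum\psi(f_j)<\infty$.
\end{proof}

\begin{prop}\label{prop.model}
Under $\bQ^\gamma$ the position exists almost everywhere, and its law has the same null sets as Lebesgue measure on $S/S_0$. Every tail set $B$ coincides almost everywhere with $\{\pos_\gamma\in B_\gamma\}$ for some Borel set $B_\gamma\subset S/S_0$.
\end{prop}

\begin{proof}
Put $s_n=\Pi\hat y_n$. Then $s_m$ is Lebesgue distributed and independent of $(p,W)$. Given $p$, the differences $s_{n+1}-s_n$ are independent centred Gaussian vectors, linear in $W$. For $l\in S^*$, the variance of $l(s_n-s_m)$ is
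\[
v_n(l)=\sigma^2\int_{u(m)}^{u(n)}|J_l|^2p^{-3}du ,
\]
where $J_l$ is the Jacobi field associated with $l\circ\Pi$. By Lemma \ref{lem.test}, $v_n(l)$ is bounded if and only if $l$ vanishes on $S_0$. So $s_n$ converges modulo $S_0$. Its limit is the position, which is Lebesgue distributed and independent of $(p,W)$.

Let $\mathcal F^n$ be generated by $p$ and the increments of $W$ after time $u(n)$. By Lemma \ref{lem.linear}, $(1-\Pi)\hat y_n$ is minus the sum of the contributions of the later increments. With \eqref{eq.vertical}, this shows that $(X_j)_{j\geq n}$ is a function of $s_n$ and $\mathcal F^n$. Hence so is $1_B=F(s_m,p,W)$.

We claim that $F$ is almost everywhere invariant under each translation $s_0\in S_0$. Fix $p$ and $r>0$. Consider the Cameron--Martin shifts of $W$ of norm at most $r$, with derivative supported in $[u(m),u(n)]$. They translate $s_n$ by the vectors of the ellipsoid
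\[
\{s:\ |l(s)|\leq r\,v_n(l)^{1/2}\text{ for all }l\}.
\]
This ellipsoid contains $s_0$ for large $n$. Otherwise there are unit forms $l_n$ with $r\,v_n(l_n)^{1/2}<|l_n(s_0)|$. A limit point $l$ has $v_n(l)$ bounded, so $l(s_0)=0$. Then $v_{m+1}(l)=0$, which is impossible for $J_l\neq0$. Thus $F(s+s_0,p,W)=F(s,p,W+h)$ for shifts $h$ of arbitrarily small norm. The claim follows by continuity of these shifts in measure.

So $1_B$ is a function of $s_n$ modulo $S_0$ and of $\mathcal F^n$, or equivalently of the position and of $\mathcal F^n$. This holds for every $n$. The sigma field $\bigcap_n\mathcal F^n$ is trivial, because $p$ and $W$ are independent and each has a trivial tail. Fubini's theorem concludes the proof.
\end{proof}

\subsection{From the model to the space-time}\label{sec.transfer}

\subsubsection{Straightening the light rays}

Let $b<a$ be rational and let $N$ be an integer such that $b'=b-1/N>a/2$. Let $\cR(b,N)$ be the set of regular rays with the following properties.
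\begin{itemize}
\item[(i)] The elements of $S$ are $O(e^{b'j})$.
\item[(ii)] Every forcing term bounded by $e^{aj/2}$ has a solution bounded by $Ne^{b'j}$.
\item[(iii)] Every unit impulse, at any time, has a response of position $0$ bounded by $Ne^{b'j}$.
\end{itemize}
Each regular ray belongs to $\cR(b,N)$ for $b$ close to $a$ and $N$ large. For (iii), the response given by $G$ has a position bounded independently of the time of the impulse, and we subtract a bounded element of $S$. These sets, and the data $S$, $S_0$, $Q$, depend on the ray in a Borel way.

Fix $b$ and $N$. \emph{In the sequel $m$ is large, and $o(1)$ denotes a quantity tending to $0$ as $m\to\infty$, uniformly in $n\in[m,\infty]$ and $\gamma\in\cR(b,N)$.} For sequences indexed by $m\leq j\leq n$, put
\[
\|w\|_n=\sup_je^{-bj}\|w_j\|,\qquad d_n(X,X')=\sup_je^{-bj}D_j(Z_j,Z'_j).
\]
In the charts of $\gamma$ we have $d_n(X,X')=\|w^{-1}w'\|_n+o(1)$ on bounded sets. Rays are measured by $\vol$ on $\cN_m$.

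The \emph{linear orbits} are the solutions of $w_{j+1}=\bA_jw_j$. They form a group, parametrized by $w_m$. Let $\Omega_n(r)$ be the set of those with $\|w\|_n\leq r$. For finite $n$ this is a symmetric convex body of volume $r^{2d}|\Omega_n|$, where $|\Omega_n|$ is the volume of $\Omega_n(1)$. As $n$ increases, it decreases to $\Omega_\infty(r)$, which is a neighbourhood of $0$ in $S$ by (i) and the inequality $2b<\kappa$.

\begin{lemm}\label{lem.straight}
Let $\gamma\in\cR(b,N)$. There is a map $\Phi_n$ from the rays $\gamma'$ with $\|\gamma'\|_n\leq10$ to linear orbits, with the following properties. It is a homeomorphism onto its image, which contains $\Omega_n(9)$, and
\[
\|\gamma'^{-1}\Phi_n(\gamma')\|_n=o(1).
\]
For finite $n$ its Jacobian is $1+o(1)$. The map $\Phi_\infty$ preserves positions, and $\Phi_n(\gamma'_n)\to\Phi_\infty(\gamma')$ at time $m$ whenever $\gamma'_n\to\gamma'$.
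\end{lemm}

\begin{proof}
Let $G_j$ map an impulse at the $j$-th step linearly to a response. We choose it by (iii) in the horizontal directions, and by solving backward in the vertical one. On all sequences with $\|w\|_n\leq10$ define
\[
\Phi_n(w)=w-\sum_{m\leq j<n}G_j\big(F_j(w_j)-\bA_jw_j\big).
\]
Then
\begin{equation}\label{eq.conj}
\Phi_n(w)_{j+1}-\bA_j\Phi_n(w)_j=w_{j+1}-F_j(w_j),
\end{equation}
so $w$ is a ray if and only if $\Phi_n(w)$ is a linear orbit.

Use the linear norm $\sup_j\max(e^{-bj}|y_j|,e^{-2bj}|z_j|)$. The $j$-th term of the sum and its derivative are $O(Ne^{(2b-\delta)j})$, and this derivative has rank at most $2d-1$. So $\Phi_n$ is a perturbation of the identity of size and Lipschitz constant $o(1)$. This gives the assertions on the image and on the distance. The assertions on $\Phi_\infty$ follow from (iii) and dominated convergence.

Write $D\Phi_n=I-\Delta$, and let $e=o(1)$ be the sum of the norms of the terms of $\Delta$. The rank bound gives $|\operatorname{tr}\Delta^k|\leq(2d-1)e^k$. Hence $\det D\Phi_n=1+o(1)$, uniformly in $n$. The changes of variables
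\[
w\mapsto\big(w_m,(w_{j+1}-F_jw_j)_j\big),\qquad w\mapsto\big(w_m,(w_{j+1}-\bA_jw_j)_j\big)
\]
are triangular with Jacobian one. By \eqref{eq.conj}, $\det D\Phi_n$ is therefore also the Jacobian of the restriction of $\Phi_n$ to rays.
\end{proof}

\begin{lemm}\label{lem.convex}
As $n\to\infty$, every weak limit of the normalized Lebesgue measures of $\Omega_n(r)$ is absolutely continuous with respect to $\Leb_S$. Its density is at least $c/\Leb_S\Omega_\infty(r)$ on $\Omega_\infty(r/2)$.
\end{lemm}

\begin{proof}
The limits are carried by $S$, so we may first project linearly onto $S$. For large $n$ the projected density $f_n$ has a support which contains $\Omega_\infty(r)$ and is contained in $\Omega_\infty(2r)$. It is even, and by Brunn's theorem $f_n^{1/k}$ is concave on its support, where $k$ is the codimension of $S$. Thus $f_n\leq f_n(0)$ everywhere and $f_n\geq2^{-k}f_n(0)$ on $\Omega_\infty(r/2)$. Both assertions follow, since $\int f_n=1$.
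\end{proof}

\subsubsection{Disintegration over Bowen balls}

Let $\bP_m$ be the law of $(X_j)_{j\geq m}$ when $X_m$ has the distribution $\vol\otimes\nu$. Let $\cT_n$ be the set of sequences whose steps between $m$ and $n$ are typical. For a sequence $X$ and a ray $\Gamma$, put
\[
V_n(X)=\vol\{\Gamma:d_n(\Gamma,X)\leq1\},\qquad
\mu_n^\Gamma(dX)=\frac{1_{\{d_n(\Gamma,X)\leq1\}}\,1_{\cT_n}(X)}{V_n(X)}\,\bP_m(dX),
\]
with $\mu_n^\Gamma=0$ on $\{V_n=0\}$. These definitions involve no reference ray, and
\begin{equation}\label{eq.disint}
\int\mu_n^\Gamma\,\vol(d\Gamma)=\bP_m\big|_{\cT_n\cap\{V_n>0\}} .
\end{equation}
Weak limits as $n\to\infty$ refer to finite dimensional marginals, which have compact supports. For $\gamma\in\cR(b,N)$, let $\cG_m$ be the set of sequences with $\|w\|_\infty\leq1/10$ whose steps from $m$ on are all good.

\begin{lemm}\label{lem.sandwich}
Let $\gamma\in\cR(b,N)$.
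\begin{enumerate}
\item If $d_n(\gamma,\Gamma)\leq2$, the mass of $\mu_n^\Gamma$ is at most $C$. If this holds for all $n$, every weak limit of $\mu_n^\Gamma$ is absolutely continuous with respect to $\bQ^\gamma_m$.
\item The mass of $\mu_n^\gamma$ is at least $1-o(1)$. Every weak limit of $\mu_n^\gamma$ dominates $c\,\bQ^\gamma_m/\Leb_S\Omega_\infty(1)$ on $\cG_m$.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose $\|\eta_j\|\leq2j^{C_1}$ for all $j\geq m$. By (ii) and \eqref{eq.vertical}, we can choose $w^*$ with $\|w^*_j\|\leq C_Ne^{b'j}$, so that $\|w^*\|_\infty=o(1)$. If the bound is known only for $j<n$, we first replace the later increments by $0$.

Consequently, by \eqref{eq.ratio}, every $X\in\cT_n$ with $\|w\|_n\leq4$ has the form $w=gw^*$ with $g\in\Omega_n(5)$. The map $\Phi_n$ sends $\{\Gamma:d_n(\Gamma,X)\leq1\}$ to a set lying between $g\,\Omega_n(1-o(1))$ and $g\,\Omega_n(1+o(1))$. Lemma \ref{lem.straight} gives
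\[
V_n(X)=(1+o(1))\,|\Omega_n| .
\]
Moreover, multiply the ratios in \eqref{eq.ratio} and use the invariance of Haar measure. On these sequences, up to time $n$, we get $\bP_m=(1+o(1))\,dg\otimes Q$. Hence, on its support,
\begin{equation}\label{eq.mu}
\mu_n^\Gamma=(1+o(1))\,\frac{dg}{|\Omega_n|}\otimes Q .
\end{equation}

In the first case this support lies in $\{g\in\Omega_n(5)\}$, which bounds the mass. The increments that satisfy $\|\eta_j\|\leq2j^{C_1}$ up to time $n$, but not forever, have probability tending to $0$. For the others $w^*$ does not depend on $n$. Lemma \ref{lem.convex} then gives the absolute continuity.

In the second case \eqref{eq.mu} holds whenever all steps are good and $g\in\Omega_n(1-o(1))$. All steps are good with $Q$-probability $1-O(1/m)$, which gives the mass. For the last assertion apply Lemma \ref{lem.convex} with $r=1/2$. The elements of $\cG_m$ are of the form $s\,w^*$ with $s\in\Omega_\infty(1/4)$.
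\end{proof}

Almost every sequence under $\bQ^\gamma$ is eventually good and is $O(e^{b'j})$, so it lies in $\cG_m$ for all large $m$. Thus a tail set which is not $\bQ^\gamma$-null meets $\cG_m$ in positive measure for all large $m$.

Let $\gamma,\gamma'$ be asymptotic regular rays. Choose $b,N,m$ such that both lie in $\cR(b,N)$ and $d_\infty(\gamma,\gamma')\leq2$. Apply both parts of Lemma \ref{lem.sandwich} to $\mu_n^{\gamma'}$, and then exchange the two rays. We obtain:
\begin{equation}\label{eq.same}
\bQ^\gamma\text{ and }\bQ^{\gamma'}\text{ have the same null tail sets.}
\end{equation}

\begin{prop}\label{prop.transfer}
\begin{enumerate}
\item A tail set $B\subset E$ is null for every $\Prob_e$ if and only if it is $\bQ^\gamma$-null for almost every $\gamma\in\cR$.
\item A Borel union of classes $A\subset\cR$ is Liouville null if and only if, for almost every $\gamma\in\cR$, the positions of the rays of $A$ asymptotic to $\gamma$ form a Lebesgue null subset of $S/S_0$.
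\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $B$ is $\bQ^\gamma$-null for almost every $\gamma$, and that $\Prob_e(B)>0$ for some $e$. The law of $X_m$ is absolutely continuous and the steps are eventually typical. So for some $b,N$ and some large $m$, the Borel set of pairs
\[
\{(\gamma,X):\ \gamma\in\cR(b,N),\ X\in B\cap\cT_\infty,\ d_\infty(\gamma,X)\leq1/2\}
\]
has a second projection of positive $\bP_m$-measure. By Choquet's capacitability theorem \cite{kechris}, the same holds for some compact subset. Let $\Lambda$ and $\cK$ be its two projections. Let $\cK_n$ be the closed set of sequences that agree up to time $n$ with an element of $\cK$. These sets decrease to $\cK$, and by \eqref{eq.disint}
\[
\bP_m(\cK)\leq\bP_m(\cK_n)=\int\mu_n^\Gamma(\cK_n)\,\vol(d\Gamma).
\]

The integrand vanishes unless $d_n(\gamma,\Gamma)\leq2$ for some $\gamma\in\Lambda$. By Lemma \ref{lem.sandwich} it is therefore bounded, and it is supported in a fixed compact set. Suppose that it is non-zero for infinitely many $n$. By compactness there is then $\gamma\in\Lambda$ with $d_\infty(\gamma,\Gamma)\leq2$, and $\Gamma$ is regular by Lemma \ref{lem.linear}. For almost every such $\Gamma$, the set $B$ is $\bQ^\Gamma$-null, hence $\bQ^\gamma$-null by \eqref{eq.same}. All weak limits of $\mu_n^\Gamma$ then vanish on $\cK$, so $\mu_n^\Gamma(\cK_n)\to0$. Dominated convergence gives $\bP_m(\cK)=0$, a contradiction.

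Conversely, let $O$ be an open set of sequences depending on finitely many terms. By \eqref{eq.disint}, Lemma \ref{lem.sandwich} and Fatou's lemma,
\[
\bP_m(O)\geq c\int_{\cR(b,N)}\frac{\bQ^\gamma_m(O\cap\cG_m)}{\Leb_S\Omega_\infty(1)}\,\vol(d\gamma).
\]
This extends to all open sets by monotone convergence, and to Borel sets by outer regularity. If $B$ is null for every $\Prob_e$, then $\bP_m(B)=0$ for all $m$. Letting $m\to\infty$ and varying $b,N$, we find that $B$ is $\bQ^\gamma$-null for almost every $\gamma$.

For the second point, regard rays as sequences. Replace $\bP_m$ by $\vol$, drop the conditions of typicality and goodness, and replace $\bQ^\gamma_m$ by the pull-back of $\Leb_S$ under $\Phi_\infty$. By Lemma \ref{lem.straight}, formula \eqref{eq.mu} holds with $g=\Phi_n(\gamma')$ and without the factor $Q$. So Lemma \ref{lem.sandwich} holds for these measures. Since $\Phi_\infty$ preserves positions and the sets $\Omega_\infty(r)$ exhaust $S$ as $m\to\infty$, the set $A$ is null for all of them exactly when its set of positions is Lebesgue null. By Lemma \ref{lem.linear}, this property is the same for asymptotic rays, which replaces \eqref{eq.same}. The two arguments above now apply word for word.
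\end{proof}

\subsection{Identification of the Poisson boundary}\label{sec.end}

\subsubsection{The general case}

\begin{proof}[Proof of Theorem \ref{theo.main}]
We saw after Lemma \ref{lem.linear} that convergence is an equivalence relation. A ray asymptotic to $\gamma$ satisfies $\|\gamma'\|_\infty\leq1$ for suitable $b$ and $m$. By Lemma \ref{lem.straight}, the class of $\gamma$ is therefore the union of the discs $\Phi_\infty^{-1}(S_0\cap\Omega_\infty(8))$, over countably many choices of $b,N,m$. It reduces to $\gamma$ if $S_0=0$. Lemma \ref{lem.linear} bounds $\dim S_0$, and the first point follows.

In the same way, every element of $S/S_0$ is the position of a ray. Also, the rays asymptotic to $\gamma$ form a $\sigma$-compact set, as does each class. So $E$ and the events $\{\xi_\infty\subset A\}$ are projections of Borel sets with $\sigma$-compact sections, and they are Borel \cite{kechris}.

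By Propositions \ref{prop.model} and \ref{prop.transfer}, almost surely on $E$ the path has a position. It then converges exactly to the rays having that position. This is the second point.

An invariant event contained in $E$, with harmonic function $h$, coincides almost surely with the tail set $B=E\cap\{\lim_jh(X_j)=1\}$. Let $B_\gamma$ be given by Proposition \ref{prop.model}, and put
\[
A=\{\gamma\in\cR:\ B_\gamma\text{ has Lebesgue density one at }0\}.
\]
The measure of $B_\gamma$ in a ball is an integral against $\bQ^\gamma_m$ which depends on $\gamma$ in a Borel way, so $A$ is Borel. Let $\gamma'$ be asymptotic to $\gamma$. By \eqref{eq.same}, the affine bijection of Lemma \ref{lem.linear} maps $B_\gamma$ onto $B_{\gamma'}$ up to null sets. Affine bijections preserve points of density one. Hence $\gamma'\in A$ if and only if $B_\gamma$ has density one at $\pos_\gamma\gamma'$. In particular $A$ is a union of classes. By Lebesgue's density theorem, $B$ and $\{\xi_\infty\subset A\}$ agree $\bQ^\gamma$-almost everywhere for every regular $\gamma$. Proposition \ref{prop.transfer} gives the third point.

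Finally, by Proposition \ref{prop.model}, the event $\{\xi_\infty\subset A\}$ is $\bQ^\gamma$-null exactly when the positions of $A$ form a Lebesgue null set. The two parts of Proposition \ref{prop.transfer} give the last point.
\end{proof}

\subsubsection{Space-times with a gap}

We use the following criterion \cite[Lecture 2]{coppel}. Consider a linear system on a half-line with bounded coefficients. If all its solutions satisfy $|Y(\tau_0)|\leq\vartheta\sup_{|\tau-\tau_0|\leq L}|Y(\tau)|$ for all large $\tau_0$, with $\vartheta<1$, then it has an exponential dichotomy. We apply it to $Y=e^{-a\tau}(J,dJ/d\tau)$. The Green function of the dichotomy then sends forcing terms of exponent less than $a$ to solutions of exponent less than $a$.

\begin{proof}[Proof of Theorem \ref{theo.gap}]
The criterion shows that every ray is regular. For the second assertion we use only the following assumption: almost surely, for all large $j$, the ray $Z_j$ has a gap at all times of $[j,j+1]$.

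Fix a sample path with this property whose steps are eventually typical. Use the charts centred at the points $Z_j$, with successive frames matched as in Lemma \ref{lem.charts}. Let $\bA_j$ be the map associated with the ray $Z_j$. In these charts, for $\|w\|\leq e^{aj}$,
\begin{equation}\label{eq.pseudo}
F_j(w)=\eta_j^{-1}\bA_j(w)+O(e^{-\delta j}),\qquad\|\eta_j\|\leq j^{C_1}.
\end{equation}
Concatenate the Jacobi equations of the rays $Z_j$ on the intervals $[j,j+1]$. On each window of length $2L+1$, the result differs by $o(1)$ from the Jacobi equation of a single ray $Z_j$. So it satisfies \eqref{eq.gap} with a larger $\vartheta<1$, and it has an exponential dichotomy.

Given $(e_j)_{j\geq m}$ with $|e_j|\leq1$, solve $w_{j+1}=\eta_j^{-1}\bA_j(w_j)+e_j$. Use the Green function for $y$ and the backward series for $z$. This gives $\|w_j\|\leq Ce^{b'j}$ for some $b'<a$. For large $m$, evaluating the error term of \eqref{eq.pseudo} on this solution defines a map of $\prod_j\{|e_j|\leq1\}$ into itself. This map is continuous for the product topology, so it has a fixed point by the Schauder--Tychonoff theorem.

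The corresponding sequence $w$ is a ray, and the path is asymptotic to it. Its matrices differ from the $A_j$ by exponentially small terms. It is therefore regular, by the Neumann series in Lemma \ref{lem.linear}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.rw}]
The metric $g_c$ satisfies (H1), and (H2) with $\kappa=1+c$. In a parallel frame, its Jacobi fields are combinations of $t^c$ and $t$, or of $t$ and $t\log t$ if $c=1$. Take $a<\min(c,1)$. For $L$ large we have $n_J(\tau+L)\geq3n_J(\tau)$ for all rays and all $J$. For the perturbed metric the same holds with $2$ in place of $3$, and (H2) holds with $\kappa=1$. So Theorem \ref{theo.gap} applies, $S=0$, and the classes are single rays.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.kasner}]
Here (H1) holds, and (H2) holds with $\kappa=1+\min c_i$. Let $P=\operatorname{diag}(c_i)$. In the natural orthonormal frame, the direction of a ray solves
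\[
d\theta/d\tau=-(P-\langle P\theta,\theta\rangle)\theta .
\]
The function $\langle P\theta,\theta\rangle$ decreases strictly, except at eigenvectors of $P$. The directions $\theta_j$ of the sample path follow this flow with summable errors. Hence their distance to the set of eigenvectors tends to $0$.

Along an eigendirection with eigenvalue $c_i$, the Jacobi equation is autonomous in $\tau$, with exponents $c_k$ and $1+c_i-c_k$ for $k\neq i$. None of them equals $a$. So \eqref{eq.gap} holds for some $L$ and $\vartheta$ along these rays and along nearby ones. This is the assumption used in the proof of Theorem \ref{theo.gap}.

In vacuum with distinct exponents, we can write
\[
(c_1,c_2,c_3)=\frac{(-r,\,1+r,\,r+r^2)}{1+r+r^2},\qquad r>1,
\]
so that $0<c_2<1+c_1<c_3$. Almost every ray aligns exponentially fast with the first axis. Then $u\asymp t^{1+c_1}$, and its Jacobi fields have the exponents $c_2$, $c_3$, $1+c_1-c_2$ and $1+c_1-c_3$ of the limit equation. Only $c_3$ exceeds $1+c_1$, and the three others are smaller. Thus $\dim\cH_\gamma=3$.
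\end{proof}

\subsubsection{Lorentzian cones}

\begin{proof}[Proof of Theorem \ref{theo.cone}]
We have $\bar g=-d\tau^2+h$ and $\dot u=t^2$, so (H1) and (H2) hold. The Jacobi fields are $tY$, where $Y$ is a normal Jacobi field of $h$. By Oseledets' theorem \cite{bp}, almost every ray is Lyapunov regular, hence regular.

Start the diffusion at a given $(t,\rho)$, with direction distributed according to the Liouville probability of $T^1\Sigma$. The pair $(t,\rho)$ is an autonomous diffusion. Given this pair, $Z$ moves by the geodesic flow and by Brownian motion in the fibres, at time-dependent speeds. Both preserve the Liouville probability. So $X_m$ has law $\mathrm{Liouville}\otimes\nu$, where $\nu$ depends on $m$ and $\int U\,d\nu\leq C$ by Lemma \ref{lem.energy}. The measure $\vol$ on $\cN_m$ is a constant multiple of the Liouville probability.

Let $\Lambda\subset\cR(b,N)$ be compact. By \eqref{eq.disint} and the mass bound in Lemma \ref{lem.sandwich},
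\[
\Prob\big(d_n(\gamma,X)\leq1\text{ for some }\gamma\in\Lambda\big)\geq(1-o(1))\,\mathrm{Liouville}(\Lambda).
\]
Let $n\to\infty$, using compactness, and then $m\to\infty$. We get $\Prob(E)\geq\mathrm{Liouville}(\Lambda)$, and the right side can be made arbitrarily close to $1$. Hence $\Prob_e(E)=1$ for almost every $e$. This holds for all $e$, since harmonic functions are continuous.

We now identify the classes. Let $V^{<1}\subset V^{\leq1}$ be the spaces of fields $Y$ with exponent less than $1$ and at most $1$. Since $|tY|/u\asymp|Y|/t$, we have $V^{<1}\subset\cH\subset V^{\leq1}$. Suppose that $\cH\neq V^{<1}$ on a set of positive measure. The bundle $\cH/V^{<1}$ is measurable and invariant, and every vector in it tends to $0$ under $e^{-j}D\phi_j$. The logarithm of the determinant on this bundle is then a Birkhoff sum which tends to $-\infty$ but is $o(j)$. This contradicts Kesten's theorem \cite{kesten}, according to which a sum of a stationary sequence that tends to infinity does so at least linearly. So $\cH=V^{<1}$ almost everywhere. By symplectic duality, $S_0$ consists of the fields $J=tY$ of exponent at most $0$.

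Fix such a Lyapunov regular ray $v$, and let $v'$ be in its class, with coordinates $(y_j,z_j)$. The forcing term of $y$ is bounded, so Lyapunov regularity gives a solution $\tilde y$ of the same equation with exponent at most $0$. The forms of $\cH$ decay exponentially, so $\tilde y$ has position $0$. Hence $y-\tilde y\in S_0$, and $y$ has exponent at most $0$. The backward series shows that $z$ is bounded. As the distance in $T^1\Sigma$ is at most $Ce^{-j}(1+D_j)$, we get $v'\in\mathcal W(v)$.

Conversely, let $v'\in\mathcal W(v)$. Then $y$ has exponent at most $0$. At the centre of the chart, the differential of $\bar z=z/t^2$ is the contact form of $T^1\Sigma$, which the flow preserves. So $\bar z_{j+1}-\bar z_j=O(e^{-2j+o(j)})$. Since $\bar z_j\to0$, the sequence $z$ has exponent at most $0$. Thus $v'$ is asymptotic to $v$ and has position $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.cone}]
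In the first case $S_0=0$ almost everywhere. In the second, by the stable manifold theorem \cite{bp}, $\mathcal W(v)$ is the full stable set of almost every $v$. By \cite[Theorem B]{ly}, the unions of stable sets of a $C^2$ diffeomorphism preserving a probability form its Pinsker sigma field, modulo null sets. If the curvature is at most $-1$, the positive exponents are at least $1$ by the Rauch comparison theorem. The geodesic flow is then a $K$-flow, so its Pinsker factor is trivial.
\end{proof}

\end{document}
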